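# A necessary and sufficient condition for recovering a radial potential from part of the fixed-energy phase shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W(r)\in[0,\infty]$ be a nondecreasing convex function of $\ln r$. Consider the real radial potentials in $\mathbb R^3$ with $\int_0^\infty \frac r{1+r}|q|e^{W}dr<\infty$. For a set $\mathcal L$ of non-negative integers put $L(t)=\sum_{\ell\in\mathcal L,\,1\le\ell\le t}1/\ell$. We prove:

**Theorem.** *The fixed-energy phase shifts $\delta_\ell$, $\ell\in\mathcal L$, determine every potential of this class if and only if $\int_1^\infty W(ce^{L(t)})\,t^{-2}dt=\infty$ for all $c>0$.*

If all phase shifts are known, convexity is not needed. In general it cannot be omitted. As a consequence, there are nonzero real Schwartz potentials in $\mathbb R^3$ which are transparent at a fixed energy.

## 1. Introduction

This paper determines how fast a spherically symmetric potential must decay in order to be recoverable from a given part of its phase shifts at one energy. The energy is normalized to $1$.

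Ramm [R] proved that a real radial square-integrable potential supported in a ball is determined by $\{\delta_\ell\}_{\ell\in\mathcal L}$ under the Müntz condition
$$\sum_{\ell\in\mathcal L,\ \ell\ne0}\frac1\ell=\infty .\tag{1.1}$$
He asked whether (1.1) is necessary. We replace compact support by decay like $e^{-W(r)}$ and show that the exact condition for uniqueness is
$$\int_1^\infty W\big(ce^{L(t)}\big)\frac{dt}{t^2}=\infty\quad\text{for all }c>0,\qquad L(t):=\sum_{\ell\in\mathcal L,\ 1\le\ell\le t}\frac1\ell .\tag{1.2}$$
If $W=0$ on $(0,a]$ and $W=\infty$ on $(a,\infty)$, this is (1.1).

The closest earlier results are the following.

- Horváth [H] used the variable $\ln r$ to pass to an inverse eigenvalue problem, and proved the necessity of (1.1) in certain weighted $L^1$ classes of compactly supported potentials.
- Daudé and Nicoleau [DN] proved uniqueness from all phase shifts for compactly supported perturbations of potentials analytic in a half-plane. They also noted that Ramm's theorem can be derived from Loeffel's work [Lo].
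- Novikov [No] proved that the whole scattering amplitude determines an exponentially decaying potential, radial or not.
- Newton [Ne] and Sabatier [S] found transparent potentials in $\mathbb R^3$, that is, potentials with zero scattering amplitude. Sabatier's examples decay like $r^{-3/2}$.
- Grinevich and Novikov [GN1] constructed transparent Schwartz potentials in $\mathbb R^2$. In [GN2] they list the existence of rapidly decaying ones in $\mathbb R^3$ as an open problem. Corollary 2.2 below solves it.

Our proof has three steps. As in [R], the central object is the integral $h$ of $q_1-q_2$ against the product of the two regular solutions. It vanishes at a physical angular momentum exactly when the two phase shifts agree.

**Step 1.** We bound $h$ in a half-plane of complex angular momenta and deduce from (1.2) that $h\equiv0$. Condition (1.2) comes from the work of Fuchs [F] and Malliavin [M] on weighted Müntz problems. Lemma 3.3 is Malliavin's uniqueness theorem in its convex case, and is akin to Beurling's gap theorem [K] in the other. We give one proof for both.

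**Step 2.** We pass from $h\equiv0$ to $q_1=q_2$ by a Borg–Marchenko argument in the manner of [B] and [DN].

**Step 3.** If (1.2) fails, we construct, for each *pair* of potentials, a rapidly decaying function with prescribed integrals against the products of their regular solutions. Schauder's theorem then makes this function equal to the difference of the two potentials. The Wronskian identity behind the construction is classical (cf. [PT]). The new point is a contour formula in which the boundary condition for the second solution moves outward with the contour.

Section 2 states the results and Section 3 proves them.

## 2. Statement of the basic results

Let $\mathcal Q$ be the set of real $q$ with $\int_0^\infty\frac r{1+r}|q|\,dr<\infty$. For $q\in\mathcal Q$ the equation
$$\varphi''+\varphi-\frac{\ell(\ell+1)}{r^2}\varphi-q\varphi=0\tag{2.1}$$
has a unique solution $\varphi_\ell\sim r^{\ell+1}$ as $r\to0$. As $r\to\infty$,
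$$\varphi_\ell=F_\ell\sin(r-\ell\pi/2+\delta_\ell)+o(1),\qquad F_\ell\ne0,\tag{2.2}$$
and (2.2) may be differentiated. The scattering amplitude depends only on the numbers $e^{2i\delta_\ell}$, so phase shifts are taken modulo $\pi$.

A *weight* is a nondecreasing function $W:(0,\infty)\to[0,\infty]$ with $W\not\equiv\infty$. With the convention $0\cdot\infty=0$, put
$$\mathcal Q_W:=\Big\{q\in\mathcal Q:\ \int_0^\infty\frac r{1+r}|q|e^{W}dr<\infty\Big\}.$$

**Theorem 2.1.** *Assume (1.2) and one of the following:*

(a) *$W(e^x)$ is a convex function of $x$;*

(b) *$\sum_{\ell\ge1,\ \ell\notin\mathcal L}1/\ell<\infty$.*

*If $q_1,q_2\in\mathcal Q$ have the same phase shifts for $\ell\in\mathcal L$, and $q_1-q_2\in\mathcal Q_W$, then $q_1=q_2$ a.e.*

Only the difference of the potentials is required to decay quickly.

**Theorem 2.2.** *Let $W$ be any weight for which (1.2) fails, and let $q\in\mathcal Q$. For small $\varepsilon>0$ there are pairwise distinct, nonzero, real continuous functions $p_\varepsilon$, vanishing near $r=0$, such that*
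$$|p_\varepsilon(r)|\le C\varepsilon\, e^{-W(r)-\sqrt r}$$
*and $q+p_\varepsilon$ has the same phase shifts as $q$ for all $\ell\in\mathcal L$. Moreover:*

(i) *If $q\in C^\infty(0,\infty)$, then $p_\varepsilon$ is smooth. If also each derivative of $q$ grows at most polynomially at infinity, then $p_\varepsilon$ is a radial Schwartz function on $\mathbb R^3$.*

(ii) *For any one given $\ell_*\notin\mathcal L$, one can arrange that $\delta_{\ell_*}$ changes.*

Thus, under (a) or (b), condition (1.2) is necessary and sufficient for uniqueness in $\mathcal Q_W$. When it fails, no potential of the class is determined by its data.

**Theorem 2.3.** *There are a set $\mathcal L$ and a weight $W$ satisfying (1.2), and a nonzero $q\in\mathcal Q_W$, such that $\delta_\ell=0$ for all $\ell\in\mathcal L$.*

So the alternative "(a) or (b)" cannot be deleted from Theorem 2.1.

Specializing $W$ and $\mathcal L$ in Theorems 2.1 and 2.2 gives three corollaries.

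**Corollary 2.1.** *If (1.1) fails, every $q\in\mathcal Q$ has a continuum of continuous perturbations, compactly supported in $(0,a)$, which preserve $\{\delta_\ell\}_{\ell\in\mathcal L}$. They are smooth if $q$ is. Hence (1.1) is necessary in the class of [R], and even for $C_0^\infty$ potentials.*

Here one takes $W=0$ on $(0,a/2]$ and $W=\infty$ beyond.

**Corollary 2.2.** *For an arbitrary weight $W$, the set of all phase shifts determines the potentials of $\mathcal Q_W$ if and only if $\int_1^\infty W(r)r^{-2}dr=\infty$. If the integral converges, there is a nonzero real radial Schwartz potential in $\mathbb R^3$, bounded by $e^{-W}$, whose scattering amplitude vanishes identically. There is also one whose amplitude is a nonzero constant.*

For the last two claims take $q=0$, and for the last one take $\mathcal L=\{1,2,\dots\}$ and $\ell_*=0$. For example, decay like $e^{-r/\ln r}$ gives uniqueness, while decay like $e^{-r/\ln^2r}$ does not.

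**Corollary 2.3.** *Let $W=br^\beta$ with $b,\beta>0$, and let $\mathcal L$ be an arithmetic progression with difference $d$. Then uniqueness holds in $\mathcal Q_W$ if and only if $\beta\ge d$.*

For instance, the even phase shifts determine potentials with Gaussian decay, and the exponent $2$ cannot be lowered.

## 3. Proofs

Below $C$ and $c'$ denote positive constants which may change from line to line, and $[u,v]:=uv'-u'v$. Put $H(x):=W(e^x)$. We use the elementary bounds
$$L(2t)\le L(t)+1,\qquad L(T)\le L(t)+1+\ln(T/t)\quad(0<t\le T).\tag{3.1}$$

### 3.1. The orthogonality relation

Put $x=\ln r$, $V(x)=r^2q(r)$, $\varphi=r^{1/2}y$ and $\nu=\ell+\frac12$. Equation (2.1) becomes
$$y''=(\nu^2-e^{2x}+V)\,y,\qquad x\in\mathbb R,\tag{3.2}$$
and $q\in\mathcal Q$ means $\int|V|(1+e^x)^{-1}dx<\infty$. The substitution preserves Wronskians.

For $\nu=\sigma+i\tau$ with $\sigma>0$, the regular solution is $y_\nu=e^{\nu x}w$, where
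$$w(x)=1+\int_{-\infty}^x\frac{1-e^{-2\nu(x-x')}}{2\nu}\big(V(x')-e^{2x'}\big)w(x')\,dx'.\tag{3.3}$$
It is holomorphic in $\nu$.

**Lemma 3.1.** *For $\sigma\ge1/3$ and all $x$,*
$$|y_\nu|\le Ce^{\sigma x},\qquad |y_\nu'|\le C(|\nu|+e^x)e^{\sigma x}.\tag{3.4}$$
*If $t\ge\max(1,|\nu|)$, then $\varphi=r^{1/2}y_\nu$ satisfies*
$$|\varphi(r)|\le Ce^\sigma\min(r,t)^{\sigma+1/2}.\tag{3.5}$$
*The constants depend only on a bound for $\int|V|(1+e^x)^{-1}dx$.*

*Proof.* By (3.3) and Gronwall's inequality, $|w|+|w'|\le C$ for $x\le0$. Since $w''+2\nu w'+(e^{2x}-V)w=0$, the function $E=|w|^2+e^{-2x}|w'|^2$ satisfies
$$E'=-(2+4\sigma)e^{-2x}|w'|^2+2e^{-2x}V\operatorname{Re}(w\overline{w'})\le e^{-x}|V|E .$$
So $E\le C$ for $x\ge0$. This gives (3.4), and (3.5) for $r\le t$.

For $r\ge t$ write
$$\varphi''+(1+\tau^2r^{-2})\varphi=(br^{-2}+q)\varphi,\qquad b=\sigma^2+2i\sigma\tau-\tfrac14 .$$
Then $E_1=|\varphi'|^2+(1+\tau^2r^{-2})|\varphi|^2$ satisfies $E_1'\le(|b|r^{-2}+|q|)E_1$. Also $|b|/t\le2\sigma+\frac14$, and $E_1(t)\le Ct^{2\sigma+1}$ by (3.4). This proves (3.5). ∎

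For $q_1,q_2\in\mathcal Q$ put $p=q_1-q_2$, $P=V_1-V_2$ and
$$h(\nu):=\int_0^\infty p\,\varphi_1\varphi_2\,dr=\int_{\mathbb R}P\,y_{1\nu}y_{2\nu}\,dx .$$
By (3.5), $h$ is holomorphic for $\sigma>1/3$. Since $[\varphi_2,\varphi_1]'=p\varphi_1\varphi_2$, we obtain
$$h(\nu)=\lim_{r\to\infty}[\varphi_2,\varphi_1],\qquad h(\ell+\tfrac12)=F_{1\ell}F_{2\ell}\sin(\delta_{2\ell}-\delta_{1\ell}).\tag{3.6}$$
Thus the $\ell$-th phase shifts agree if and only if $h(\ell+\frac12)=0$.

### 3.2. The Fuchs product

For $\Lambda\subset\frac12\mathbb N:=\{\frac12,1,\frac32,\dots\}$ put
$$\Phi_\Lambda(\nu):=\prod_{\lambda\in\Lambda}\frac{\lambda-\nu}{\lambda+\nu}\,e^{2\nu/\lambda},\qquad L_\Lambda(t):=\sum_{\lambda\in\Lambda,\ \lambda\le t}\frac1\lambda .$$

**Lemma 3.2** (Fuchs [F]). *There is an absolute constant $C$ such that, for $\sigma\ge0$,*
$$\ln|\Phi_\Lambda(\nu)|\le2\sigma\big(L_\Lambda(|\nu|)+C\big).$$
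*If $\operatorname{dist}(\nu,\Lambda)\ge1/6$, then also $\ln|\Phi_\Lambda(\nu)|\ge2\sigma\big(L_\Lambda(|\nu|)-C\big)$.*

*Proof.* For $\lambda>2|\nu|$ the logarithm of the factor is $-2\sum_{k\ge1}(\nu/\lambda)^{2k+1}/(2k+1)$. Its real part is $O(\sigma|\nu|^2\lambda^{-3})$, because $|\operatorname{Re}\nu^{2k+1}|\le(2k+1)\sigma|\nu|^{2k}$. These factors contribute $O(\sigma)$ in total.

There are at most $4|\nu|$ other factors. Their exponentials contribute $2\sigma(L_\Lambda(|\nu|)+O(1))$, and their fractions have modulus at most $1$. This gives the upper bound.

For the lower bound use
$$\ln\Big|\frac{\lambda+\nu}{\lambda-\nu}\Big|=\frac12\ln\Big(1+\frac{4\lambda\sigma}{|\lambda-\nu|^2}\Big).$$
If $\sigma\le|\nu|/2$, each such term is $O(\sigma/|\nu|)$. If $\sigma>|\nu|/2$, the $k$-th nearest point of $\Lambda$ lies at distance at least $c'k$ from $\nu$. The sum is then at most $\sum_{k\le4|\nu|}\ln(C|\nu|/k)=O(|\nu|)=O(\sigma)$. ∎

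### 3.3. A uniqueness theorem for analytic functions

**Lemma 3.3.** *Assume (1.2), and (a) or (b). Let $f(\zeta)$ be holomorphic on the closed half-plane $s:=\operatorname{Re}\zeta\ge0$. Suppose that $f(\ell)=0$ for $\ell\in\mathcal L$, and*
$$\ln|f(\zeta)|\le\sup\{2sx-H(x):\ x\le\ln(1+|\zeta|)\}.\tag{3.7}$$
*Then $f\equiv0$.*

*Proof.* Suppose $f\not\equiv0$. Let $\Phi=\Phi_{\mathcal L\setminus\{0\}}$. The function $u=\ln|f/\Phi|$ is subharmonic, and $u\le0$ on the imaginary axis.

Put $t_j=8^j/3$ for $j\ge0$. These numbers are at distance $1/3$ from the integers. Let $\theta_j$ be the least $\theta$ such that $u\le2s\theta$ in the half-disc $|\zeta|\le t_j$, $s\ge0$. By the maximum principle it suffices to test this inequality on the arc $|\zeta|=t_j$. So (3.7) and Lemma 3.2 give
$$-\infty<\theta_0\le\theta_1\le\dots,\qquad \theta_j\le\ln(1+t_j)-L(t_j)+C.\tag{3.8}$$

For $j\ge1$ let $\Omega_j$ be the set where $s\ge0$, $t_{j-1}\le|\zeta|\le t_j$ and $\operatorname{dist}(\zeta,\mathbb Z)\ge1/6$. By Lemma 3.2 and (3.1), there is $C_1$ such that $\ln|\Phi|\ge2s(L(t_j)+1-C_1)$ on every $\Omega_j$. Define
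$$a_j:=L(t_j)+\theta_j-C_1,\qquad N_j:=\inf\Big\{\frac{H(x)}{x-a_j}:\ a_j<x\le\ln(1+t_j)\Big\},$$
with $\inf\emptyset=\infty$. If $2s\le N_j$ and $|\zeta|\le t_j$, then (3.7) gives $\ln|f|\le2sa_j$. Hence
$$u(\zeta)\le2s(\theta_j-1)\qquad\text{for }\zeta\in\Omega_j,\ 2s\le N_j.\tag{3.9}$$
If $N_j\ge2t_j$, then (3.9) holds on the whole arc $|\zeta|=t_j$, contrary to the definition of $\theta_j$. So $\eta:=N_j/(4t_j)<1/2$.

Put $\zeta=t_{j-1}z$ and $v(z)=(2s\theta_j-u(\zeta))/t_{j-1}$. This function is nonnegative and superharmonic in $D=\{|z|<8,\ \operatorname{Re}z>0\}$. By (3.9), $v\ge2\eta$ on the left side of the square
$$\eta<\operatorname{Re}z<\eta+2,\qquad 3<\operatorname{Im}z<5 .$$
Comparison with the harmonic measure of that side gives $v\ge c'\eta$ on the disc $\Delta=\{|z-1-4i|\le\frac14\}$. By Hopf's lemma, the harmonic measure of $\partial\Delta$ in $D\setminus\Delta$ is at least $c'\operatorname{Re}z$ for $|z|\le1$. So $v\ge c'\eta\operatorname{Re}z$ there, which means that $\theta_j-\theta_{j-1}\ge c'\eta$. All these constants are absolute.

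We have shown that
$$N_j/t_j\le C\min(1,\theta_j-\theta_{j-1})\le 2C\big(1-e^{\theta_{j-1}-\theta_j}\big).$$
Multiplying by $e^{-\theta_{j-1}}$ and telescoping, we get
$$\sum_{j\ge1}\frac{N_j}{t_j}\,e^{-\theta_{j-1}}<\infty.\tag{3.10}$$

*Case* (b). Here $L(t)=\ln t+O(1)$, so the $\theta_j$ are bounded by (3.8). Thus $a_j=\ln t_j+O(1)$ and $N_j\ge c'H(\ln t_j-C)$. Now (3.10) gives $\sum W(e^{-C}t_j)/t_j<\infty$, which contradicts (1.2).

*Case* (a). Since $N_j<\infty$, we have $H(a_j)<\infty$. By convexity, $d(x):=H(x)-H(x-1)$ is nondecreasing where $H$ is finite, and $N_j\ge d(a_j)$.

Put $T_j=t_je^{\theta_j-\theta_0}$. By (3.1), $L(T_j)\le a_j+A$ with $A$ independent of $j$. Hence $\omega(t):=H(L(t)-A)$ is finite for all $t$, and by (3.10)
$$\int_{T_0}^\infty d(L(t)-A)\frac{dt}{t^2}\le\sum_{j\ge1}\frac{N_j}{T_{j-1}}<\infty .$$
By (3.1) again, $\omega(t)\le\omega(t/2)+d(L(t)-A)$. So $I(T)=\int_{T_0}^T\omega(t)t^{-2}dt$ satisfies $I(T)\le\frac12I(T)+C$, with $C$ independent of $T$. This contradicts (1.2) with $c=e^{-A}$. ∎

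### 3.4. Estimates of Liouville–Green type

We use the standard construction of [O, Ch. 6]. Let $\sigma>0$. Let $J=(-\infty,X)$, $X\le\infty$, be an interval on which $k:=(\nu^2-e^{2x})^{1/2}$ satisfies $\operatorname{Re}k>0$ and $|k|\ge e^x$. Put
$$\xi(x)=\nu x+\int_{-\infty}^x(k-\nu)\,dx',\qquad \mathcal E=\int_J\Big(\frac{|V|}{|k|}+\frac{3e^{2x}}{|k|^3}\Big)dx .$$
Then (3.2) has solutions on $J$ of the form
$$y^\pm=k^{-1/2}e^{\pm\xi}\,b^\pm,\qquad |b^\pm-1|\le e^{\mathcal E}-1,\quad |(b^\pm)'/k|\le e^{\mathcal E}-1,\tag{3.11}$$
with $b^+(-\infty)=1$ and $b^-(X)=1$.

Indeed, $k^{-1/2}e^{\pm\xi}$ solve $y''=(k^2+m)y$, where $m=e^{2x}k^{-2}+\frac54e^{4x}k^{-4}$. So $b^+$ is found from
$$b^+(x)=1+\int_{-\infty}^x\frac{1-e^{2\xi(x')-2\xi(x)}}{2k(x')}\,\big((V-m)b^+\big)(x')\,dx' ,$$
and $b^-$ from the analogous equation on $(x,X)$. Since $\operatorname{Re}\xi$ increases, iteration gives (3.11). The behaviour at $-\infty$ shows that $y_\nu=\nu^{1/2}y^+$.

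**Lemma 3.4.** *Let $V^*\ge0$ and $\int V^*(1+e^x)^{-1}dx<\infty$. There is $\kappa\in(0,\frac14]$ such that, whenever $|V|\le V^*$,*
$$|y_\nu(x)|\ge\tfrac14e^{\sigma(x-1)}\qquad\text{for }\sigma\ge\tfrac13,\ e^x\le\kappa|\nu|.\tag{3.12}$$

*Proof.* Take $X=\ln(\kappa|\nu|)$. On $J$ we have $|k^2-\nu^2|\le|\nu|^2/16$. Therefore
$$\mathcal E\le\int_{\mathbb R}V^*\min(6,2\kappa e^{-x})\,dx+C\kappa^2 .$$
For small $\kappa$ this gives $|b^+|\ge\frac12$.

The numbers $\nu$ and $k$ lie in one quadrant, and $\nu-k=e^{2x}/(\nu+k)$. Hence $0<\operatorname{Re}(\nu-k)\le2\sigma e^{2x}|\nu|^{-2}$, and so $\operatorname{Re}\xi\ge\sigma x-\sigma$. Now (3.11) gives (3.12). ∎

### 3.5. Proof of Theorem 2.1

Apply (3.5) with $\nu=\zeta+\frac12$ and $t=1+|\zeta|$, where $s=\operatorname{Re}\zeta\ge0$. Since $\min(r,t)^2\le2t^2\frac r{1+r}$ and $W$ is nondecreasing,
$$|h(\zeta+\tfrac12)|\le Ce^{2s}t^2\,\sup_{r\le t}\big(r^{2s}e^{-W(r)}\big)\int_0^\infty\frac r{1+r}|p|e^Wdr .$$
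So a small multiple of $e^{-2\zeta}(1+\zeta)^{-2}h(\zeta+\frac12)$ satisfies (3.7). It vanishes on $\mathcal L$ by (3.6). Lemma 3.3 gives $h\equiv0$.

Put $z=\nu^2$. Let $f_j^\pm(r,z)\sim e^{\pm ir}$, $r\to\infty$, be the Jost solutions of (2.1) with $q=q_j$. They are entire in $z$.

Let $R=1+|z|^{1/2}$. The Volterra equation for $f_j^\pm$ bounds them and their derivatives by $Ce^{CR}$ on $r\ge R$. Gronwall's inequality for $R|y|+|y'|$ in (3.2) then bounds them by $e^{O(R\ln R)}$ at any fixed $r$, as $z\to\infty$. So, for fixed $r$, the entire function
$$D(z):=f_1^+f_2^--f_1^-f_2^+$$
has order at most $1/2$.

Let $z=it$ with $t\to+\infty$. Then $|k|\ge\max(\sqrt t,e^x)$. So (3.11) applies with $J=\mathbb R$, and $\mathcal E\to0$ by dominated convergence. In particular $[y_j^+,y_j^-]=-2+o(1)$. Since $k=ie^x+O(e^{-x})$ as $x\to+\infty$, we have $f_j^-=\gamma\, r^{1/2}y_j^-$, where $\gamma=\gamma(t)\neq0$ does not depend on $j$.

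Write $\varphi_j=\alpha_jf_j^++\beta_jf_j^-$. Then $-2i\alpha_j=[\varphi_j,f_j^-]\ne0$. By (3.6), the equality $h=0$ means $\beta_1/\alpha_1=\beta_2/\alpha_2$. Consequently
$$D=\frac{\varphi_1f_2^-}{\alpha_1}-\frac{\varphi_2f_1^-}{\alpha_2}=-2ir\left(\frac{y_1^+y_2^-}{[y_1^+,y_1^-]}-\frac{y_2^+y_1^-}{[y_2^+,y_2^-]}\right)=O(t^{-1/2}).$$
As $\overline{D(\bar z)}=-D(z)$, the same holds for $z=-it$. The Phragmén–Lindelöf and Liouville theorems give $D\equiv0$, for every $r$.

For real $z$ the functions $f_j^-=\overline{f_j^+}$ have no zeros. Differentiating $f_1^+/f_1^-=f_2^+/f_2^-$ in $r$ gives $(f_1^-)^2=(f_2^-)^2$. Hence $f_1^-=f_2^-$, and $q_1=q_2$ a.e. ∎

### 3.6. An inversion formula for products of regular solutions

In Sections 3.6–3.8 the integral in (1.2) converges for some $c=c_0$. Put
$$\omega(t):=W(c_0e^{L(t)})+\sqrt t,\qquad \rho(x):=(1+e^{-2x/3})\exp\big(-H(x)-e^{x/2}\big).$$
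The function $\omega$ is finite and nondecreasing, and $\int_1^\infty\omega(t)t^{-2}dt<\infty$.

Fix $V^*$ and $\kappa$ as in Lemma 3.4. Let $V_1,V_2$ be real with $|V_i|\le V^*$, and put $Y_\lambda:=y_{1\lambda}y_{2\lambda}$. All estimates below are uniform in $V_1,V_2$. Continuity in $V_1$ refers to perturbations which are small in $L^1(\mathbb R)$ and preserve $|V_1|\le V^*$.

For $j\ge0$ we now put
$$t_j=2^j/3,\qquad X_j=\ln(\kappa t_j),\qquad x_j=L(t_j)-A+2 .$$
By (3.1), we can fix $A$ so large that
$$x_{j+1}\le X_j,\qquad e^{x_{j+1}}\le c_0e^{L(t_j)}\qquad(j\ge0).\tag{3.13}$$
Let $\mathcal G$ be the real Banach space of functions $g$ which are continuous for $\sigma\ge\frac13$, holomorphic for $\sigma>\frac13$, real on the real axis, and have finite norm
$$\|g\|:=\sup_{\sigma\ge1/3}|g(\nu)|\exp\big(\omega(|\nu|)-2\sigma(L(|\nu|)-A)\big).$$

**Lemma 3.5.** *There is a linear map $\mathcal R$ from $\mathcal G$ to real, locally absolutely continuous functions such that*
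$$\int_{\mathbb R}(\mathcal Rg)\,Y_\lambda\,dx=g(\lambda)\qquad(\lambda\in\tfrac12\mathbb N),\tag{3.14}$$
$$|\mathcal Rg|\le C\|g\|\rho,\qquad|(\mathcal Rg)'|\le C\|g\|(1+e^{2x}+V^*)\rho .\tag{3.15}$$
*Moreover, $(\mathcal Rg)(x)=0$ if $e^x\ge c_0\sup_t e^{L(t)}$, and $(\mathcal Rg)(x)$ is continuous in $V_1$ for each $x$.*

*Proof.* **Second solutions.** For $\sigma\ge\frac13$, $|\nu|\ge t_j$ and $x\le X_j$, define
$$v_i^j(x,\nu):=y_{i\nu}(x)\int_x^{X_j}y_{i\nu}(x')^{-2}dx'\qquad(i=1,2).$$
By (3.12), this solution of (3.2) is well defined and holomorphic in $\nu$. It satisfies $[v_i^j,y_{i\nu}]=1$. By (3.4) and (3.12), for $a=0,1$,
$$|\partial_x^av_i^j|\le C|\nu|e^{\sigma(2-x)},\qquad|\partial_x^a(v_i^{j+1}-v_i^j)|\le C|\nu|e^{\sigma(2+x-2X_j)},$$
the second bound being for $|\nu|\ge t_{j+1}$. So, for $a,b\in\{0,1\}$, the product $Z^j:=\partial_x^av_1^j\,\partial_x^bv_2^j$ satisfies
$$|Z^j|\le C|\nu|^2e^{2\sigma(2-x)},\qquad|Z^{j+1}-Z^j|\le C|\nu|^2e^{2\sigma(2-X_j)}.\tag{3.16}$$

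**Contour integrals.** Let $\gamma_j$ be the arc $|\nu|=t_j$, $\sigma\ge\frac13$, oriented upward. The arc $\gamma_0$ is a single point. Let $m(\nu)$ be either $\nu^{2n}$ with $n\ge0$, or $(\nu^2-\lambda^2)^{-1}$ with $\lambda\in\frac12\mathbb N$. The arcs and the line $\sigma=\frac13$ stay at distance at least $\frac16$ from $\lambda$. Put
$$S_j(x):=\frac1{2\pi i}\int_{\gamma_j}g\,m\,Z^j\,\nu\,d\nu,\qquad x\le X_j .$$
These functions are real by conjugation symmetry, and $S_0=0$.

Let $\eta_j=\|g\|\,t_j^Ne^{-\omega(t_j)}$, where $N$ is large, depending on $m$. On $\gamma_j$ we have $|gZ^j|\le C\|g\|t_j^2e^{2\sigma(x_j-x)-\omega(t_j)}$. Hence
$$|S_j(x)|\le C\eta_j\qquad(x_j\le x\le X_j).\tag{3.17}$$

To compare $S_{j+1}$ with $S_j$, first replace $Z^{j+1}$ by $Z^j$ on $\gamma_{j+1}$. By (3.16) and $x_{j+1}\le X_j$, the error is at most $C\eta_j$. Next deform $\gamma_{j+1}$ into $\gamma_j$ together with two segments of the line $\sigma=\frac13$. The segments contribute at most $C\eta_je^{-2x/3}$. Therefore
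$$|S_{j+1}-S_j-\mathrm{res}_j|\le C\eta_j(1+e^{-2x/3})\qquad(x\le X_j).\tag{3.18}$$
Here $\mathrm{res}_j=\frac12g(\lambda)Z^j(x,\lambda)$ if $m$ has a pole $\lambda\in(t_j,t_{j+1})$, and $\mathrm{res}_j=0$ otherwise. Since $\sum\eta_j<\infty$, the limit $S=\lim S_j$ exists locally uniformly on $\mathbb R$.

**Decay.** Let $m=\nu^{2n}$. If $x\ge x_j$ for all $j$, then $S(x)=0$ by (3.17). Otherwise choose $j$ with $x_j\le x<x_{j+1}$, or take $j=0$ if $x<x_0$. By (3.17) and (3.18),
$$|S(x)|\le C(1+e^{-2x/3})\sum_{i\ge j}\eta_i\le C\|g\|(1+e^{-2x/3})\exp\big(-W(c_0e^{L(t_j)})-\tfrac12\sqrt{t_j}\big).$$
By (3.13) and $\kappa\le\frac14$, we have $H(x)\le W(c_0e^{L(t_j)})$ and $e^{x/2}\le\frac12\sqrt{t_j}$. So
$$|S(x)|\le C\|g\|\rho(x).\tag{3.19}$$
If $m=(\nu^2-\lambda^2)^{-1}$, the same argument gives (3.19) for all large $x$.

Denote by $U^n_{ab}$ the limit $S$ for $m=\nu^{2n}$. Equation (3.2) for $v_i^j$ shows, on passing to the limit, that:

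$(*)$ each derivative $(U^n_{ab})'$ is a linear combination of the functions $U^n_{a'b'}$ and $U^{n+1}_{a'b'}$, with coefficients among $1$, $V_1-e^{2x}$ and $V_2-e^{2x}$.

Put $U:=U^0_{00}$ and
$$\mathcal Rg:=-4U'=-4(U^0_{10}+U^0_{01}).$$
Then (3.15) follows from (3.19) and $(*)$. The support claim follows from (3.13) and (3.17). By (3.3), each $S_j(x)$ is continuous in $V_1$. The convergence $S_j\to S$ is uniform in $V_1$, so $(\mathcal Rg)(x)$ is continuous too.

**The identity (3.14).** Write $v_i=v_i^j$. From $[v_i,y_{i\lambda}]'=(\lambda^2-\nu^2)v_iy_{i\lambda}$ we get
$$\left(\frac{[v_1,y_{1\lambda}]\,[v_2,y_{2\lambda}]}{\nu^2-\lambda^2}\right)'=(v_1v_2)'\,Y_\lambda-v_1v_2\,Y_\lambda' .$$
Multiply by $g(\nu)\nu/(2\pi i)$, integrate over $\gamma_j$, and let $j\to\infty$. The result is
$$B'=U'Y_\lambda-UY_\lambda' .$$
Here $B$ is a combination of four limits $S$ with $m=(\nu^2-\lambda^2)^{-1}$, whose coefficients are $\pm\partial_x^ay_{1\lambda}\,\partial_x^by_{2\lambda}$.

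By (3.4) and (3.19), both $B$ and $UY_\lambda$ tend to $0$ as $x\to+\infty$. At $\nu=\lambda$ both Wronskians equal $1$, so the residues in (3.18) contribute exactly $\frac12g(\lambda)$ to $B$. As $x\to-\infty$, the rest of $B$ and the product $UY_\lambda$ are $O(e^{(2\lambda-2/3)x})$, which tends to $0$. Integrating $(B+UY_\lambda)'=2U'Y_\lambda$ gives
$$2\int_{\mathbb R} U'Y_\lambda\,dx=-\tfrac12g(\lambda).$$
This is (3.14). ∎

### 3.7. A biorthogonal system vanishing near the origin

Let $\lambda_*=1$, or $\lambda_*=\ell_*+\frac12$ in the situation of Theorem 2.2(ii). Put $\Lambda=\{\ell+\frac12:\ell\in\mathcal L\}\cup\{\lambda_*\}$.

**Lemma 3.6.** *There are constants $M,C_0$ and real functions $R_\mu$, $\mu\in\Lambda$, with the following properties, where $w_\mu:=e^{2\mu(C_0-L(\mu))}$.*

1. *For $\lambda\in\Lambda$, the integral $\int R_\mu Y_\lambda\,dx$ equals $1$ if $\lambda=\mu$, and $0$ otherwise.*
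2. *$R_\mu(x)=0$ if $x\le-M-1$ or $e^x\ge c_0\sup e^{L}$.*
3. *$|R_\mu|\le Cw_\mu\rho$ and $|R_\mu'|\le Cw_\mu(1+e^{2x}+V^*)\rho$.*
4. *$R_\mu(x)$ is continuous in $V_1$ for each $x$.*

*If $W=0$ and $c_0=1$, the constants depend only on $V^*$, and not on $\mathcal L$.*

*Proof.* Consider the outer function
$$G(\nu)=\exp\Big(-\frac4\pi\int_0^\infty\frac{\nu\,\omega(t)}{\nu^2+t^2}\,dt\Big).$$
The function $-\ln|G|$ is twice the Poisson integral of $\omega(|t|)$. Seen from $\nu$, the set $\{it:|t|\ge|\nu|\}$ has harmonic measure $\frac12$. Hence $|G(\nu)|\le e^{-\omega(|\nu|)}$. Also $G(\mu)\ge e^{-C\mu}$ for real $\mu\ge\frac12$.

Put $G_\mu(\nu)=e^{-2A'\nu}\Phi_{\Lambda\setminus\{\mu\}}(\nu)G(\nu)$. We have $L_{\Lambda\setminus\{\mu\}}=L+O(1)$ with an absolute constant. So Lemma 3.2 gives $\|G_\mu\|\le1$ for a large $A'$, and then $|G_\mu(\mu)|\ge1/w_\mu$ for a large $C_0$. The functions $g_\mu=G_\mu/G_\mu(\mu)$ satisfy $\|g_\mu\|\le w_\mu$. They equal $1$ at $\mu$ and vanish on the rest of $\Lambda$.

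Choose a smooth $\chi$ with values in $[0,1]$, equal to $0$ for $x\le-M-1$ and to $1$ for $x\ge-M$. Put
$$E_{\lambda\mu}=\int(1-\chi)(\mathcal Rg_\mu)Y_\lambda\,dx .$$
Since $2\lambda-\frac23\ge\frac23\lambda$, the bounds (3.4) and (3.15) give
$$|E_{\lambda\mu}|\le Cw_\mu e^{-2M\lambda/3}.\tag{3.20}$$
On the space of real sequences with norm $\sum_\mu w_\mu|c_\mu|$, the matrix $E$ therefore has norm at most $C\sum_\lambda e^{2\lambda(C_0-M/3)}$. Fix $M$ so large that this is at most $\frac12$.

Let $e_\mu$ be the coordinate vector, and define
$$c^\mu=(I-E)^{-1}e_\mu,\qquad\tilde g_\mu=\sum_{\lambda\in\Lambda} c^\mu_\lambda\, g_\lambda,\qquad R_\mu=\chi\,\mathcal R\tilde g_\mu .$$
Then $\|\tilde g_\mu\|\le2w_\mu$, and (3.14) gives $\int R_\mu Y_\lambda\,dx=((I-E)c^\mu)_\lambda$. This proves properties 1–3.

Each $E_{\lambda\mu}$ is continuous in $V_1$ by dominated convergence. By (3.20), $E$ is then strongly continuous in $V_1$, and so is its Neumann series. This proves property 4.

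Finally, if $W=0$ and $c_0=1$, then $\omega(t)=\sqrt t$. The set $\mathcal L$ enters the constants only through (3.1) and Lemma 3.2, which are uniform in $\mathcal L$. ∎

### 3.8. Proof of Theorem 2.2

Let $V$ correspond to $q$, and put $V^*=|V|+e^{-|x|}$. The set
$$\mathcal K:=\{P\in C(\mathbb R;\mathbb R):\ |P(x)|\le e^{-|x|}\}$$
is closed and convex in the supremum norm. Uniform convergence in $\mathcal K$ implies convergence in $L^1(\mathbb R)$.

For $P\in\mathcal K$, apply Lemma 3.6 with $V_1=V+P$ and $V_2=V$, and put
$$\mathcal TP:=\varepsilon R_{\lambda_*}.$$
By properties 2 and 3, $\mathcal T$ maps $\mathcal K$ into itself for small $\varepsilon$. The derivatives $(\mathcal TP)'$ have a common locally integrable majorant, so $\mathcal T(\mathcal K)$ is relatively compact. Together with property 4, this shows that $\mathcal T$ is continuous. By Schauder's theorem there is $P\in\mathcal K$ with $P=\mathcal TP$.

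For this $P$ we have $V_1-V_2=\varepsilon R_{\lambda_*}$. Property 1 gives
$$h(\ell+\tfrac12)=0\quad(\ell\in\mathcal L),\qquad h(\lambda_*)=\varepsilon .$$
Put $p_\varepsilon(r)=r^{-2}P(\ln r)$. By (3.6), the potentials $q+p_\varepsilon$ and $q$ have the same phase shifts on $\mathcal L$. The equality $h(\lambda_*)=\varepsilon$ shows that the $p_\varepsilon$ are nonzero and pairwise distinct, and it proves (ii). The bound on $p_\varepsilon$ follows from properties 2 and 3.

It remains to prove (i). We have $P=-4\varepsilon\chi(U^0_{10}+U^0_{01})$, where the $U^n_{ab}$ are formed with $g=\tilde g_{\lambda_*}$. Let $V$ be smooth. If all $U^n_{ab}$ belong to $C^k$, then so do $P$ and $V_1$. By $(*)$, all $U^n_{ab}$ then belong to $C^{k+1}$. Hence $P$ is smooth.

Suppose also that the derivatives of $q$ grow at most polynomially. The same induction, starting from (3.19), gives $\partial_x^kU^n_{ab}=O(e^{Nx}\rho(x))$ as $x\to+\infty$, with $N=N(k,n)$. So every derivative of $p_\varepsilon$ is $O(e^{-\sqrt r/2})$. Since $p_\varepsilon$ vanishes near the origin, it is a Schwartz function on $\mathbb R^3$. ∎

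### 3.9. Proof of Theorem 2.3

Take $V_2=0$, $V_1=P\in\mathcal K$ and $V^*=e^{-|x|}$. For $n\ge1$, apply Lemma 3.6 with the weight $0$, with $c_0=1$, and with the index set $\{0,1,\dots,n\}$.

We obtain functions $R^n_\mu$, $\mu=\frac12,\frac32,\dots,n+\frac12$, which are biorthogonal to the corresponding $Y_\mu$ and vanish for $e^x\ge3n$. For this index set $L(\mu)\ge\ln\mu$. Hence
$$|R^n_\mu|+|(R^n_\mu)'|\le(C/\mu)^{2\mu}e^{-|x|},\tag{3.21}$$
with $C$ independent of $n$, $\mu$ and $P$.

Put $n_0=1$ and $P_0=\varepsilon R^1_{1/2}$. Given $n_{k-1}$, choose a large integer $m_k>n_{k-1}$, put $n_k=n_{k-1}^2m_k$, and define
$$P_k:=-\sum_{\ell=m_k}^{n_k}\Big(\int(P_0+\dots+P_{k-1})\,Y_{\ell+1/2}\,dx\Big)R^{n_k}_{\ell+1/2}.$$
Inductively, $P_0+\dots+P_{k-1}$ is bounded by $C\varepsilon e^{-|x|}$ and vanishes for $e^x\ge3n_{k-1}$. By (3.4) and (3.21),
$$|P_k|+|P_k'|\le C\varepsilon e^{-|x|}\sum_{\ell\ge m_k}(Cn_{k-1}/\ell)^{2\ell+1}\le\varepsilon e^{-2n_k-|x|}.\tag{3.22}$$
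The last inequality holds once $\ln m_k$ is large compared with $n_{k-1}^2$. This choice of $m_k$ does not depend on $P$ or $\varepsilon$.

Let $\mathcal L$ consist of the integers in $\bigcup_{k\ge1}[m_k,n_k]$, and put $\mathcal TP=\sum_{k\ge0}P_k$. By (3.22) and the supports of the $P_k$, this series can be integrated termwise against each $Y_\lambda$. Biorthogonality gives
$$\int(\mathcal TP)\,Y_{\ell+1/2}\,dx=0\quad(\ell\in\mathcal L),\qquad\int(\mathcal TP)\,Y_{1/2}\,dx=\varepsilon .$$
As in Section 3.8, for small $\varepsilon$ the map $\mathcal T$ is a continuous map of $\mathcal K$ into a compact subset of $\mathcal K$. Let $P$ be a fixed point. Then $q(r)=r^{-2}P(\ln r)$ is nonzero, and by (3.6) its phase shifts vanish on $\mathcal L$.

Define $W=0$ on $(0,3]$, and $W=n_k$ on $(3n_{k-1},3n_k]$. By (3.22), $|P|\le Ce^{-H(x)-|x|}$, so $q\in\mathcal Q_W$.

On the other hand, $e^{L(n_k)}\ge n_k/m_k=n_{k-1}^2$. Thus, for each $c>0$ and all large $k$, we have $W(ce^{L(t)})\ge n_k$ for $t\ge n_k$. Therefore
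$$\int_{n_k}^\infty W(ce^{L(t)})\,t^{-2}dt\ge1$$
for all large $k$, and (1.2) holds. ∎

### 3.10. Heuristic meaning of the criterion

The remarks in this section are not used in the proofs.

For large $\ell$ the regular solution is close to $r^{\ell+1}$. So $h(\ell+\frac12)$ resembles the moment $\int p\,r^{2\ell+2}dr$, and (1.2) is Malliavin's condition for such moments to determine $p$.

When all phase shifts are known, the Born approximation sees only the Fourier transform of $p$ on the ball of radius $2$. The divergence of $\int_1^\infty W(r)r^{-2}dr$ is the classical condition which prevents a nonzero function decaying like $e^{-W}$ from having a spectral gap.

One case remains unsettled. If neither (a) nor (b) holds, condition (1.2) is necessary for uniqueness by Theorem 2.2, but it need not be sufficient by Theorem 2.3. We do not know the exact criterion for such irregular weights.

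## References

[B] C. Bennewitz, A proof of the local Borg–Marchenko theorem, *Comm. Math. Phys.* 218 (2001), 131–132.

[DN] T. Daudé, F. Nicoleau, Local inverse scattering at a fixed energy for radial Schrödinger operators and localization of the Regge poles, *Ann. Henri Poincaré* 17 (2016); arXiv:1502.02276.

[F] W. H. J. Fuchs, On the closure of $\{e^{-t}t^{a_\nu}\}$, *Proc. Cambridge Philos. Soc.* 42 (1946), 91–105.

[GN1] P. G. Grinevich, R. G. Novikov, Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials, *Comm. Math. Phys.* 174 (1995), 409–446.

[GN2] P. G. Grinevich, R. G. Novikov, Transparent scatterers and transmission eigenvalues, arXiv:2407.16451.

[H] M. Horváth, Inverse scattering with fixed energy and an inverse eigenvalue problem on the half-line, *Trans. Amer. Math. Soc.* 358 (2006), 5161–5177.

[K] P. Koosis, *The Logarithmic Integral I*, Cambridge University Press, 1988.

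[Lo] J.-J. Loeffel, On an inverse problem in potential scattering theory, *Ann. Inst. H. Poincaré A* 8 (1968).

[M] P. Malliavin, Sur quelques procédés d'extrapolation, *Acta Math.* 93 (1955), 179–255.

[Ne] R. G. Newton, Construction of potentials from the phase shifts at fixed energy, *J. Math. Phys.* 3 (1962), 75–82.

[No] R. G. Novikov, The inverse scattering problem at fixed energy for the three-dimensional Schrödinger equation with an exponentially decreasing potential, *Comm. Math. Phys.* 161 (1994), 569–595.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.

[PT] J. Pöschel, E. Trubowitz, *Inverse Spectral Theory*, Academic Press, 1987.

[R] A. G. Ramm, An inverse scattering problem with part of the fixed-energy phase shifts, *Comm. Math. Phys.* 207 (1999), 231–247.

[S] P. C. Sabatier, Asymptotic properties of the potentials in the inverse-scattering problem at fixed energy, *J. Math. Phys.* 7 (1966), 1515–1531.
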